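\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\kc}{\mathbf c}
\newcommand{\kt}{\widetilde{\mathbf c}}

\begin{document}

\title{Intertwining operators on symmetric $R$-spaces\\ by integration by parts on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Clerc's results on the intertwining operators for the generalized principal series on a symmetric $R$-space: the formula for the kernel in both pictures, the half-plane of convergence, and the meromorphic continuation with the location of the poles. The continuation rests on one integration by parts on a maximal torus, the same for all spaces. It yields a normalizing Gamma factor, which gives the exact poles and their orders whenever two root multiplicities $a_+$ and $a_-$ agree.
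\end{abstract}
\footnotetext[0]{2020 Mathematics Subject Classification: 22E45, 43A85}

\section*{Introduction}

A \emph{symmetric $R$-space} is a flag manifold $X=G/P$ which is a Riemannian symmetric space for a maximal compact subgroup of $G$. The representations of $G$ on densities on $X$ form the \emph{generalized principal series}. They come with integral intertwining operators $J_\lambda$, which are meromorphic in $\lambda$ by a general theorem of Vogan and Wallach \cite{vw}.

Clerc \cite{c} found the kernel of $J_\lambda$ and its domain of convergence, and located its poles, for all simple $X$. He starts from the Bernstein identity for the determinant of a Euclidean Jordan algebra and makes it covariant by an inversion. He then carries it to Hermitian Jordan triple systems, first of tube type and then general, and restricts it to three kinds of real forms. Each kind gives a list of poles. Other treatments use the decomposition of $L^2(X)$ (see \cite{z}, \cite{op} for Grassmannians, and \cite{ms} for the structure of the representations), or zeta integrals on matrix spaces \cite{ru}.

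The present proof stays on a maximal torus of $X$, where the kernel is a power of $\prod|\cos\theta_j|$. Near a zero of this function, in the coordinates $t_j=\cot\theta_j$, the singular part of the integrand is a homogeneous weight. Integrating by parts once in each variable raises the exponent, and the poles can be read from the constants that appear. No complexification, invariant differential operator, spectral decomposition or prior continuation theorem is used. The classification is needed only to turn the final formula into Clerc's lists. His differential identities on Jordan triple systems are bypassed, and are not reproved.

The sphere $S^n$ shows the mechanism. The integral on the torus is
\[\int_0^\pi|\cos\theta|^{2s+n-1}|\sin\theta|^{n-1}\phi(\theta)\,d\theta,\]
and one integration by parts, together with parity, shows that its quotient by $\Gamma(s+\frac n2)$ is entire. In \cite{c}, the values $n=1$, $n=2$ and $n\geq3$ belong to three different cases.

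The ingredients have known sources. The integration by parts is the one from Aomoto's proof of Selberg's formula \cite{ao}, performed with an arbitrary test function, so that Dunkl's operators \cite{d} appear. For type $A$ on the positive orthant, the resulting identity is the Bernstein identity of \cite[Lemma 5.4]{ro}; see \cite{br} for type $B$, and \cite{su} for the poles of Selberg integrals against symmetric polynomials. The closest earlier work is that of Zhang \cite{z}, \cite{z2}. He proves Bernstein--Sato formulas for products of cosines and sines on root systems of type $BC$, by means of an operator of order $2r$ in the Cherednik operators, and applies them to cosine and Radon transforms. Localizing first lets us replace that operator by a first order computation, which also covers unequal multiplicities for $\theta_i-\theta_j$ and $\theta_i+\theta_j$. Finally, the description of the kernel as the cosine of an angle between subspaces follows the Grassmannian case \cite{op}.

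Clerc's lists \cite[Theorems 13.1--13.3]{c} must be read as sets \emph{containing} the poles. For instance $s=-1$ is listed for real projective spaces, and is not a pole. We prove all three inclusions. We also show that the Hermitian list is exact, and that the second series in the non-reduced list never occurs.

Section 1 sets up the three questions, and Section 2 recalls the structure theory. Section 3 constructs the kernel and Section 4 settles convergence. Section 5 contains the integration by parts, and Section 6 the continuation. This completes the proof of Clerc's results. Section 7 is a complement on the exact poles.

\section{The generalized principal series and its intertwining operators}

Throughout, $X=G/P$ is a simple symmetric $R$-space. Thus $G$ is a connected simple real Lie group with finite center, its Lie algebra is graded as
\[\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+\]
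by the eigenvalues $-1,0,1$ of some $\ad H_0$, and $P$ is the normalizer of $\mathfrak p=\mathfrak h\oplus\mathfrak n_+$. Let $\sigma$ be a Cartan involution with $\sigma H_0=-H_0$. Put $K=G^\sigma$, $K^o=K\cap P$ and $o=eP$. Then $G=KP$, and $X=K/K^o$ is a compact symmetric space.

Let $\mu$ be a $K$-invariant measure on $X$, and let $j(g,x)>0$ be the Jacobian of $g\in G$ at $x$ with respect to $\mu$. For $\lambda\in\mathbb C$, the generalized principal series acts on $\mathcal C^\infty(X)$ by
\[\rho_\lambda(g)f(x)=j(g^{-1},x)^{\frac12+\lambda}f(g^{-1}x).\]
Suppose that $\kt\geq0$ is continuous on $X\times X$ and that
\begin{equation}\label{cov}
\kt(gx,\sigma(g)y)=j(g,x)\,\kt(x,y)\,j(\sigma(g),y)\qquad(g\in G).
\end{equation}
For $\Re\lambda>\frac12$ set
\[J_\lambda f(x)=\int_X\kt(x,y)^{\lambda-\frac12}f(y)\,d\mu(y).\]
The substitution $y=gy'$ and \eqref{cov}, applied to $\sigma(g)$, give
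\[J_\lambda\rho_\lambda(g)f(\sigma(g)x)=j(\sigma(g),x)^{\lambda-\frac12}J_\lambda f(x),\]
that is,
\begin{equation}\label{intw}
J_\lambda\circ\rho_\lambda(g)=\rho_{-\lambda}(\sigma(g))\circ J_\lambda .
\end{equation}
We have to

$\bullet$ construct $\kt$ and compute it on a torus and in the noncompact picture,

$\bullet$ find the $\lambda$ for which the integral converges,

$\bullet$ continue $J_\lambda$ to $\mathbb C$ and locate its poles.

\section{The Jordan triple system and polar coordinates}

The facts in this section are classical. They are due to Loos \cite{l1}, \cite{l2}, and are also recalled in \cite[Section 2]{c}.

The space $V=\mathfrak n_-$ is a positive Jordan triple system for the product
\[\{u,v,w\}=-\tfrac12\big[[u,\sigma v],w\big].\]
Write $L(u,v)w=\{u,v,w\}$ and $Q(u)v=\{u,v,u\}$. The algebra $\mathfrak h$ acts faithfully on $V$. The map $\kappa(v)=\exp(v)o$ is a diffeomorphism of $V$ onto a dense open subset of $X$.

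Let $e_1,\dots,e_r$ be a Jordan frame, so that $\{e_j,e_j,e_j\}=e_j$ and $L(e_i,e_j)=0$ for $i\neq j$. Then $V$ is the direct sum of the Peirce spaces $V_{ij}$ ($1\leq i<j\leq r$), $V_{0j}$ and $V_{jj}$ ($1\leq j\leq r$). Their dimensions $a$, $b$ and $c\geq1$ do not depend on the indices; we put $a=0$ if $r=1$. The operator $2L(e_l,e_l)$ acts on each Peirce space as the number of its indices equal to $l$. Hence
\begin{equation}\label{genus}
\tr 2L(e_l,e_l)=(r-1)a+b+2c=:p .
\end{equation}

The vectors $e_j+\sigma e_j$ span a Cartan subspace for $K/K^o$. The point
\[x_\theta=\exp\Big(\sum_j\theta_j(e_j+\sigma e_j)\Big)o\]
depends only on $\theta\in\mathbb T=(\mathbb R/\pi\mathbb Z)^r$, and every $K^o$-orbit in $X$ contains such a point. With suitable signs for the $e_j$, the positive restricted roots and their multiplicities are
\[\begin{array}{c|cccc}
\text{root}&\theta_i-\theta_j&\theta_i+\theta_j&\theta_j&2\theta_j\\ \hline
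\text{multiplicity}&a_+&a_-&b&c-1
\end{array}\qquad(i<j,\quad a_++a_-=a),\]
where a form of multiplicity $0$ is not a root. The reflection in a root preserves multiplicities. In particular $c>1$ implies $a_+=a_-$.

Integration in polar coordinates \cite[Ch.~I, Theorem 5.10]{h} reads
\begin{equation}\label{polar}
\int_Xf\,d\mu=C_X\int_{\mathbb T}\int_{K^o}f(hx_\theta)\,dh\,D(\theta)\,d\theta,
\end{equation}
where $C_X>0$, $dh$ is the Haar probability measure, and
\[D(\theta)=\prod_j|\sin2\theta_j|^{c-1}|\sin\theta_j|^b\prod_{i<j}|\sin(\theta_i-\theta_j)|^{a_+}|\sin(\theta_i+\theta_j)|^{a_-}.\]

\section{The canonical kernel in the two pictures}

For $v,w\in V$ put
\[C(v,w)=\id+2L(v,w)+Q(v)Q(w),\qquad\kc(v,w)=|\det C(v,w)|.\]

\begin{theorem}\label{kernel}
There is a unique continuous $\kt\geq0$ on $X\times X$ which satisfies \eqref{cov} and
\begin{equation}\label{torus}
\kt(o,x_\theta)=\prod_j|\cos\theta_j|^p .
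\end{equation}
Moreover $\kc(v,v)>0$ and, for a suitable normalization of $\mu$,
\begin{equation}\label{chart}
\kt(\kappa v,\kappa w)=\frac{\kc(v,w)}{\kc(v,v)^{1/2}\,\kc(w,w)^{1/2}},\qquad d\mu(\kappa v)=\frac{dv}{\kc(v,v)^{1/2}} .
\end{equation}
\end{theorem}

\begin{proof}
A solution of \eqref{cov} is $K$-invariant, so it is determined by \eqref{torus}.

Let $B$ be the Killing form and $n=\dim V$. The inner product $-B(\cdot,\sigma\,\cdot)$ makes the grading orthogonal. It induces an inner product on $\Lambda^n\mathfrak g$, for which the transpose of $g\in G$ is $\sigma(g)^{-1}$. Let $\xi$ be a unit vector in the $P$-stable line $\Lambda^n\mathfrak n_+$. For $x=go$, the vector $\xi_x=g\xi/\|g\xi\|$ is well defined up to sign. Set
\[\kt(x,y)=|\langle\xi_x,\xi_y\rangle| .\]

\emph{Covariance.} The Killing form identifies $T_oX=\mathfrak g/\mathfrak p$ with the dual of $\mathfrak n_+$, so $j(q,o)=\|q\xi\|^{-1}$ for $q\in P$. If $x=ko$ and $gk=k'q$ with $k,k'\in K$ and $q\in P$, it follows that
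\begin{equation}\label{jac}
j(g,x)=j(q,o)=\|g\xi_x\|^{-1}.
\end{equation}
Thus $\xi_{gx}=\pm j(g,x)g\xi_x$. Since $\langle g\xi_x,\sigma(g)\xi_y\rangle=\langle\xi_x,\xi_y\rangle$, we get \eqref{cov}.

\emph{The torus.} Put $E_j=-\sigma e_j$ and $H_j=[e_j,\sigma e_j]$. Then $\ad H_j=-2L(e_j,e_j)$ on $V$, and $\sigma H_j=-H_j$. So the $(E_j,H_j,e_j)$ are $\mathfrak{sl}_2$-triples. They commute, because $L(e_i,e_j)=0$ forces $[e_i,\sigma e_j]=0$. We have $E_j\xi=0$ since $\mathfrak n_+$ is Abelian, and $H_j\xi=p\,\xi$ by \eqref{genus}. For $|\theta_j|<\frac\pi2$, the Gauss decomposition of a rotation in $SL_2(\mathbb R)$ is
\[\exp\theta_j(e_j-E_j)=\exp(\tan\theta_j\,e_j)\exp(\log\cos\theta_j\,H_j)\exp(-\tan\theta_j\,E_j).\]
Therefore
\begin{equation}\label{gauss}
\xi_{x_\theta}=\pm\Big(\prod_j\cos^p\theta_j\Big)\exp(v_\theta)\xi,\qquad v_\theta=\sum_j\tan\theta_j\,e_j .
\end{equation}
As $\langle\exp(v)\xi,\xi\rangle=\langle\xi,\exp(-\sigma v)\xi\rangle=1$ for $v\in V$, formula \eqref{torus} follows, and extends to all $\theta$ by continuity.

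\emph{The chart.} The number $\langle\exp(w)\xi,\exp(v)\xi\rangle$ is the determinant of the compression of $e^{-\ad\sigma v}e^{\ad w}$ to $\mathfrak n_+$. Conjugating by $\sigma$, it is the determinant of the compression of $e^{-\ad v}e^{\ad\sigma w}$ to $V$, which is
\[u\longmapsto u-[v,[\sigma w,u]]+\tfrac14(\ad v)^2(\ad\sigma w)^2u=C(v,w)u .\]
This gives $\kc(v,v)=\|\exp(v)\xi\|^2$ and the first formula in \eqref{chart}. Finally, $\exp(v)$ acts in the chart by translation. So the density of $\mu$ at $v$ is proportional to $j(\exp v,o)$, which is $\kc(v,v)^{-1/2}$ by \eqref{jac}.
\end{proof}

\section{The half-plane of convergence}

From now on we use the parameter
\[s=\frac p2\Big(\lambda-\frac12\Big),\]
and write $J(s)$ for $J_\lambda$. By \eqref{polar} and \eqref{torus},
\begin{equation}\label{radial}
J(s)f(o)=C_X\int_{\mathbb T}\phi(\theta)\prod_j|\cos\theta_j|^{2s}D(\theta)\,d\theta,\qquad\phi(\theta)=\int_{K^o}f(hx_\theta)\,dh .
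\end{equation}
The map $f\mapsto\phi$ is continuous from $\mathcal C^\infty(X)$ to $\mathcal C^\infty(\mathbb T)$.

\begin{theorem}\label{conv}
The integral $\int_X\kt(o,y)^{\lambda-\frac12}d\mu(y)$ converges absolutely if and only if $\Re s>-\frac c2$, that is, $\Re\lambda>\frac12-\frac cp$.
\end{theorem}

\begin{proof}
Take $\phi=1$ in \eqref{radial}. The condition is sufficient, since $D(\theta)\leq\prod_j|2\cos\theta_j|^{c-1}$. It is necessary, since near a point with $\frac\pi2=\theta_1>\theta_2>\dots>\theta_r>0$ the modulus of the integrand is comparable to $|\theta_1-\frac\pi2|^{2\Re s+c-1}$.
\end{proof}

\section{A Bernstein--Sato identity on $\mathbb R^m$}

Fix $1\leq m\leq r$. For $t\in\mathbb R^m$ put
\[\Delta(t)=t_1\cdots t_m,\qquad\delta(t)=\prod_{i<j\leq m}|t_i-t_j|^{a_+}|t_i+t_j|^{a_-}.\]
Let $\mathcal D$ be the space of smooth functions on $\mathbb R^m$ supported in $[-1,1]^m$. For $\psi\in\mathcal D$, $\epsilon\in\mathbb Z/2\mathbb Z$ and $\Re z>0$ define
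\[Z^\epsilon(z,\psi)=\int_{\mathbb R^m}\psi\,|\Delta|^{z-1}(\sgn\Delta)^\epsilon\,\delta\,dt .\]

Let $R_l$ be the set of forms $\alpha=t_l\mp t_j$, $j\neq l$, whose multiplicity $a_\alpha=a_\pm$ is not zero. The reflection $\tau_\alpha$ sends $(t_l,t_j)$ to $\pm(t_j,t_l)$. It preserves $t_lt_j$, and hence $\Delta$. It also preserves $\delta$, because the reflection in a root preserves multiplicities. Put
\[T_l\psi=\partial_l\psi+\sum_{\alpha\in R_l}a_\alpha\frac{\psi-\psi\circ\tau_\alpha}{2\alpha}.\]
Each numerator vanishes on $\{\alpha=0\}$, so $T_l$ is a continuous operator on $\mathcal D$ by Taylor's formula.

\begin{proposition}\label{bs}
For $\Re z>1$,
\[\prod_{j=0}^{m-1}\Big(z+\frac{ja}2\Big)\,Z^\epsilon(z,\psi)=(-1)^mZ^{\epsilon+1}(z+1,T_m\cdots T_1\psi).\]
\end{proposition}

\begin{proof}
Put $M_l(\psi)=Z^\epsilon(z,t_1\cdots t_l\,\psi)$. Then $M_0=Z^\epsilon(z,\cdot)$ and $M_m=Z^{\epsilon+1}(z+1,\cdot)$, so it suffices to prove that
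\begin{equation}\label{step}
\Big(z+\frac{(m-l)a}2\Big)M_{l-1}(\psi)=-M_l(T_l\psi)\qquad(1\leq l\leq m).
\end{equation}
The integrand of $M_l(\psi)$ is Lipschitz in $t_l$ and has compact support. Its $t_l$-derivative therefore has integral zero:
\begin{equation}\label{ibp}
0=zM_{l-1}(\psi)+M_l(\partial_l\psi)+\sum_{\alpha\in R_l}a_\alpha M_l(\psi/\alpha).
\end{equation}
The last integrals converge, because $|\alpha|$ is a factor of $\delta$.

For $\alpha=t_l\mp t_j$ write
\[\frac\psi\alpha=\frac{\psi-\psi\circ\tau_\alpha}{2\alpha}+\frac{\psi_\alpha}\alpha,\qquad\psi_\alpha=\frac{\psi+\psi\circ\tau_\alpha}2 .\]
The first terms combine with $\partial_l\psi$ to give $M_l(T_l\psi)$. In $M_l(\psi_\alpha/\alpha)$, change variables by $\tau_\alpha$.

$\bullet$ If $j<l$, then $t_1\cdots t_l$ is invariant and $\alpha$ changes sign. So $M_l(\psi_\alpha/\alpha)=0$.

$\bullet$ If $j>l$, then $t_1\cdots t_{l-1}$ is invariant and $t_l/\alpha+(t_l/\alpha)\circ\tau_\alpha=1$. So $M_l(\psi_\alpha/\alpha)=\frac12M_{l-1}(\psi_\alpha)=\frac12M_{l-1}(\psi)$.

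The multiplicities of the forms with $j>l$ add up to $(m-l)a$. Hence \eqref{ibp} becomes \eqref{step}.
\end{proof}

Put $d=2$ if $a_+=a_-$ and $d=1$ otherwise, and let
\[\Gamma_m(z)=\prod_{j=0}^{m-1}\Gamma\Big(\frac{z+ja/2}{d}\Big).\]
We call a family of linear maps \emph{entire} if it is holomorphic on $\mathbb C$ for each argument, and equicontinuous on compact subsets of $\mathbb C$.

\begin{proposition}\label{entire}
$Z^0(z,\cdot)/\Gamma_m(z)$ extends to an entire family of linear forms on $\mathcal D$.
\end{proposition}

\begin{proof}
If $d=1$, put $S=(-1)^mT_m\cdots T_1$.

If $d=2$, then $\delta$ is even in each variable, so $Z^1$ depends only on the part of $\psi$ which is odd in each variable. This part is $\Delta\cdot U\psi$, where $U$ is a continuous operator on $\mathcal D$, again by Taylor's formula. Thus $Z^1(z+1,\psi)=Z^0(z+2,U\psi)$. Put $S=(-\frac12)^mUT_m\cdots T_1$.

In both cases $\Gamma_m(z+d)=d^{-m}\prod_j(z+\frac{ja}2)\,\Gamma_m(z)$. Iterating Proposition \ref{bs} gives, for every integer $N\geq0$,
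\[\frac{Z^0(z,\psi)}{\Gamma_m(z)}=\frac{Z^{Nd}(z+Nd,\,S^N\psi)}{\Gamma_m(z+Nd)} .\]
The right side is holomorphic for $\Re z>-Nd$. It is bounded there, locally uniformly in $z$, by a multiple of $\sup|S^N\psi|$.
\end{proof}

\section{Meromorphic continuation}

\subsection{The normalized operator}

Let $\gamma(s)=\Gamma_r(2s+c)$. Explicitly,
\[\gamma(s)=\prod_{j=0}^{r-1}\Gamma\Big(s+\frac c2+\frac{ja}4\Big)\ \text{ if }a_+=a_-,\qquad\gamma(s)=\prod_{j=0}^{r-1}\Gamma\Big(2s+c+\frac{ja}2\Big)\ \text{ otherwise}.\]

\begin{theorem}\label{main}
$J(s)/\gamma(s)$ extends to an entire family of operators on $\mathcal C^\infty(X)$, which satisfy the intertwining relation \eqref{intw}.
\end{theorem}

\begin{proof}
We first continue the integral \eqref{radial}, as a linear form in $\phi\in\mathcal C^\infty(\mathbb T)$. By a partition of unity, we may assume that $\phi$ is supported in a small neighborhood of a point $\theta^0$. Let $m$ be the number of coordinates of $\theta^0$ equal to $\frac\pi2$. If $m=0$ the integral is entire. Otherwise, since $D$ is symmetric, we may assume that these are the first $m$ coordinates.

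Use the coordinates $t_i=\cot\theta_i$ for $i\leq m$, and $\theta'=(\theta_{m+1},\dots,\theta_r)$. For distinct $i,j\leq m$,
\[|\cos\theta_i|=|t_i|\sin\theta_i,\qquad|\sin(\theta_i\pm\theta_j)|=|t_i\pm t_j|\sin\theta_i\sin\theta_j .\]
For $i\leq m<j$, the functions $\sin\theta_i$, $\cos\theta_j$ and $\sin(\theta_i\pm\theta_j)$ do not vanish at $\theta^0$. So near $\theta^0$
\[\prod_j|\cos\theta_j|^{2s}D(\theta)\,d\theta=|\Delta(t)|^{2s+c-1}\delta(t)\;w_1^s\,w_2\,D'(\theta')\,dt\,d\theta' .\]
Here $w_1$ and $w_2$ are smooth positive functions of $(t,\theta')$, and the continuous function $D'$ collects the factors of $D$ which involve only $\theta'$. The integral is therefore
\[Z^0(2s+c,\psi_s),\qquad\psi_s(t)=\int\phi\,w_1^s\,w_2\,D'\,d\theta',\]
with no integration if $m=r$. The maps $\phi\mapsto\psi_s\in\mathcal D$ form an entire family. By Proposition \ref{entire}, the integral becomes entire on division by $\Gamma_m(2s+c)$. The same holds on division by $\gamma(s)$, since $\Gamma_m/\Gamma_r$ is entire.

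Thus $\Lambda_s(f)=J(s)f(o)/\gamma(s)$ is an entire family of distributions on $X$. For $k\in K$ we have $J(s)f(ko)/\gamma(s)=\Lambda_s(f\circ k)$. Derivatives in $k$ fall on $f$, so this formula defines an entire family of operators on $\mathcal C^\infty(X)$. Relation \eqref{intw} persists by analytic continuation.
\end{proof}

In the noncompact picture the integral to be continued is
\[I(s)f(v)=\int_V\kc(v,w)^{2s/p}f(w)\,dw,\qquad f\in\mathcal C_c^\infty(V).\]
It is the integral called $J_s$ in \cite[Section 13]{c}, where $\kc^{2/p}$ is the fundamental kernel. By \eqref{chart},
\[I(s)f(v)=\kc(v,v)^{s/p}\,J(s)F_s(\kappa v),\qquad F_s(\kappa w)=\kc(w,w)^{\frac sp+\frac12}f(w),\]
where $F_s$ is extended by zero. Hence $I(s)/\gamma(s)$ is entire too.

In fact $I(s)$ and $J(s)$ have the same poles, with the same orders. Indeed, a leading Laurent coefficient of $J(s)$ commutes with $K$. By a partition of unity it is nonzero on some function supported in $\kappa(V)$, and the image of that function cannot vanish identically on the dense set $\kappa(V)$.

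\subsection{The three families}

Clerc distinguishes the \emph{Hermitian} case, where $V$ is a complex Jordan triple system, the \emph{reduced} case $c=1$, and the remaining \emph{non-reduced} case. In the Hermitian case $c=2$ and $a=2a_{\mathbb C}$, where $a_{\mathbb C}=\dim_{\mathbb C}V_{ij}$. Let $\mathbb N=\{0,1,2,\dots\}$.

\begin{theorem}\label{lists}
The point $s=-\frac c2$ is a pole of $J(s)$ and $I(s)$. All their poles lie in the following sets.

$i)$ Hermitian case: $-1-\mathbb N$, together with $-1-\frac{a_{\mathbb C}}2-\mathbb N$ if $r\geq2$ and $a_{\mathbb C}$ is odd.

$ii)$ Reduced case: $-\frac12-\frac12\mathbb N$, together with $-\frac12-\frac a4-\frac12\mathbb N$ if $r\geq2$ and $a$ is odd.

$iii)$ Non-reduced case: $-\frac c2-\mathbb N$.
\end{theorem}

\begin{proof}
By Theorem \ref{conv} and monotone convergence, $J(s)1\to+\infty$ as $s$ decreases to $-\frac c2$. So this point is a pole.

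By Theorem \ref{main}, every pole is a pole of $\gamma$. It therefore lies in $-\frac c2-\frac{ja}4-\frac12\mathbb N$ for some $0\leq j<r$. When $c>1$ we have $a_+=a_-$, and it lies in $-\frac c2-\frac{ja}4-\mathbb N$. Separating even and odd $j$ gives $i)$ and $ii)$.

In the classification \cite[\S11]{l1}, the non-reduced systems of rank $r\geq2$ are the rectangular quaternionic matrices, with $(a,c)=(8,4)$, and the skew-Hermitian quaternionic matrices, with $(a,c)=(4,3)$. Thus $4$ divides $a$ in the non-reduced case, which gives $iii)$.
\end{proof}

Parts $i)$ and $ii)$ are Theorems 13.1 and 13.2 of \cite{c}. Part $iii)$ improves Theorem 13.3 there, which allows a further series $1-c-\mathbb N$ when $r\geq2$ and $c$ is odd.

\section{The exact poles when $a_+=a_-$}

We need one test function.

\begin{lemma}\label{smooth}
The $K^o$-invariant function $u$ on $X$ with $u(x_\theta)=\prod_j\sin^2\theta_j$ is well defined and smooth.
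\end{lemma}

\begin{proof}
For $\eta>0$ let $g_\eta=\exp(-\log\eta\,H_0)$. It commutes with $K^o$, which preserves the grading, and $\eta^ng_\eta\exp(v)\xi=\exp(\eta v)\xi$ for $v\in V$. The function $u_\eta(x)=\|\eta^ng_\eta\xi_x\|^{2/p}$ is smooth and $K^o$-invariant. Taking norms in \eqref{gauss} gives $\|\exp(\sum t_je_j)\xi\|^2=\prod(1+t_j^2)^p$. By \eqref{gauss} again,
\[u_\eta(x_\theta)=\prod_j(\cos^2\theta_j+\eta^2\sin^2\theta_j).\]
So $u_\eta(x)$ is a polynomial of degree at most $r$ in $\eta^2$. Its coefficients are smooth in $x$ by Lagrange interpolation, and $u$ is the coefficient of $\eta^{2r}$.
\end{proof}

\begin{theorem}\label{exact}
If $a_+=a_-$, the operator $J(s)/\gamma(s)$ is nonzero for every $s\in\mathbb C$. The poles of $J(s)$ and $I(s)$ are then exactly those of $\gamma$, with the same orders.
\end{theorem}

\begin{proof}
Take $f=u^N$ in \eqref{radial} and substitute $y_j=\cos^2\theta_j$. Since $|\sin(\theta_i-\theta_j)\sin(\theta_i+\theta_j)|=|y_i-y_j|$, we obtain a positive constant times
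\[\int_{[0,1]^r}\prod_jy_j^{\alpha-1}(1-y_j)^{\beta-1}\prod_{i<j}|y_i-y_j|^{2\nu}\,dy,\]
where $\alpha=s+\frac c2$, $\beta=N+\frac{b+c}2$ and $\nu=\frac a4$. For $\Re\alpha>0$, Selberg's formula \cite[Theorem 8.1.1]{aar} evaluates this as
\[\prod_{j=0}^{r-1}\frac{\Gamma(\alpha+j\nu)\,\Gamma(\beta+j\nu)\,\Gamma(1+(j+1)\nu)}{\Gamma(\alpha+\beta+(r+j-1)\nu)\,\Gamma(1+\nu)} .\]
Hence $\Lambda_s(u^N)=C_N\prod_j\Gamma(\alpha+\beta+(r+j-1)\nu)^{-1}$ for all $s$, with $C_N>0$. For a given $s$, this is nonzero once $N$ is large.
\end{proof}

In particular, the sets in parts $i)$ and $iii)$ of Theorem \ref{lists} are the exact sets of poles. The set in part $ii)$ can be too large: a real projective space has $r=c=1$, so that $\gamma(s)=\Gamma(s+\frac12)$. When $a_+\neq a_-$ we assert only the first pole and the upper bounds of Section 6.

\end{document}
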